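\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Orthogonality of invariant vectors: a short proof]{Orthogonality of invariant vectors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of an odd prime $p$, and let $v_H$ and $v_K$ be unit vectors in an irreducible complex representation of ${\rm PGL}_2(\mathbb F_q)$, fixed by a split torus $H$ and a non-split torus $K$ respectively. Anandavardhanan and Jana determined $|\langle v_H,v_K\rangle|^2$ modulo $p$, using Diamond's description of the Jordan-H\"older factors of the reduction of the representation. We obtain their theorem directly from the character table. Modulo $p$, the character is the sum of the traces on two spaces of binary forms. Averaging over $H$ annihilates one space, and on the other the answer is a product of two binomial coefficients. We also prove their vanishing theorem for Shintani base change by a single substitution in a character sum.
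\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that an irreducible unitary representation $\pi$ of a finite group has exactly one line fixed by a subgroup $H$ and exactly one line fixed by a subgroup $K$, spanned by unit vectors $v_H$ and $v_K$. Following Gross \cite{gro91}, the number
\[c(\pi;H,K)=|\langle v_H,v_K\rangle_\pi|^2\]
is called the correlation constant. For the two kinds of maximal tori in ${\rm PGL}_2(\mathbb F_q)$, its non-vanishing is related to the existence of test vectors for toric periods, as Vatsal showed \cite{vat}. Anandavardhanan and Jana \cite{aj22} computed it modulo $p$ and found two sufficient conditions for it to be zero. The purpose of this note is to give short proofs of their two main theorems.

Let $q=p^f$ with $p$ odd, let $G={\rm PGL}_2(\mathbb F_q)$, and choose a non-square $\alpha\in\mathbb F_q^\times$. The tori in question are the images in $G$ of the following groups of matrices:
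\[H=\left\{\begin{pmatrix}a&0\\0&1\end{pmatrix} \,\Big|\, a\neq0\right\},\qquad
K=K_\alpha=\left\{\begin{pmatrix}s&\alpha t\\t&s\end{pmatrix}\,\Big|\,(s,t)\neq(0,0)\right\}.\]
Choose a prime $\mathfrak p$ of $\overline{\mathbb Q}\subset\mathbb C$ above $p$ and identify its residue field with $\overline{\mathbb F}_p$. Let $\psi$ be the complex character of $\mathbb F_{q^2}^\times$ such that $\psi(z)$ reduces to $z$ modulo $\mathfrak p$, and let $\chi$ be its restriction to $\mathbb F_q^\times$. Write $\eta$ for the quadratic character of $G$, and put $d=(q-1)/2$. The non-trivial irreducible representations with fixed vectors for both tori are listed below, each with two integers $r$ and $n$:
\[
\begin{array}{lll}
\text{principal series } {\rm Ps}(\chi^r,\chi^{-r}), & 1\le r\le d-1, & n=r;\\
\text{twisted Steinberg } {\rm St}\otimes\eta, & r=d, & n=r;\\
\text{cuspidal } \pi(\psi^{(q-1)r}), & 1\le r\le d, & n=r-1.
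\end{array}
\]
Set $\varepsilon_\pi=(-1)^n$, and let $n=n_0+n_1p+\dots+n_{f-1}p^{f-1}$ be the expansion of $n$ in base $p$. For a given $\pi$, the integer $n$ depends on $\mathfrak p$.

\begin{theorem}[{\cite[Theorem 1.1]{aj22}}]\label{thm1}
Let $\pi$ be one of the representations above.
\begin{enumerate}
\item If $\varepsilon_\pi=-1$, then $\langle v_H,v_K\rangle_\pi=0$.
\item For every $\mathfrak p$, the image of $c(\pi;H,K)$ in the completion at $\mathfrak p$ lies in $\mathbb Z_p$, and modulo $p$ it equals
\[\begin{cases}
(-1)^{\frac{q-1}{2}}\binom{n}{n/2}\binom{q-1-n}{(q-1-n)/2}&\text{if every $n_i$ is even,}\\
0&\text{otherwise.}
\end{cases}\]
In the first case this residue is non-zero. Hence $\langle v_H,v_K\rangle_\pi\neq0$ if every $n_i$ is even for some $\mathfrak p$.
\end{enumerate}
\end{theorem}

\begin{remark}
The arXiv version of \cite{aj22} denotes the digits $n_i$ by $r_i$, and prints $r$ for $n$ in the binomial coefficients. For cuspidal $\pi$ one has to read $r-1$ there, as in the restatement in \cite[\S2]{ana25}; otherwise $r/2$ would not be an integer.
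\end{remark}

When $q=p$, the integer $n$ has a single digit, which gives the following.

\begin{corollary}
For $q=p$, the vectors $v_H$ and $v_K$ are orthogonal exactly when $\varepsilon_\pi=-1$.
\end{corollary}

The proof in \cite{aj22} develops an idea of Vatsal \cite{vat}. It reduces $\pi$ modulo $p$ and uses Diamond's list \cite{dia07} of the Jordan-H\"older factors, generically $2^f$ in number, to locate the one that carries the fixed vectors. It then passes to this factor by Brauer characters, and computes first for $q=p$ and then for tensor products of Frobenius twists. The later generalization by Anandavardhanan \cite{ana25} takes the same route. For $q=p$, a closely related non-vanishing result for the normalizers of the two tori was proved earlier by Chen \cite{che00}, by means of Legendre and Soto-Andrade character sums.

Our observation is that there is no need to decompose anything into irreducible pieces. For every $q$, the character of $\pi$ is congruent to the trace on \emph{two} twisted symmetric powers, in general reducible, and one of these has no $H$-fixed vector. This identifies the spherical function of $\pi$ modulo $\mathfrak p$ (Proposition \ref{prop-key}), and both parts of Theorem \ref{thm1} are read off from it. The only results quoted are the character table of $G$ and Lucas's congruence.

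The second theorem concerns a finite extension $\mathbb E$ of $\mathbb F_q$, with $H$ and $K$ now taken inside ${\rm PGL}_2(\mathbb E)$.

\begin{theorem}[{\cite[Theorem 1.3]{aj22}}]\label{thm2}
Suppose that an irreducible principal series representation $\pi$ of ${\rm PGL}_2(\mathbb E)$ is the Shintani base change of an irreducible representation $\tau$ of ${\rm PGL}_2(\mathbb F_q)$. Then
\[\langle v_H,v_K\rangle_\pi=\varepsilon_\tau\langle v_H,v_K\rangle_\pi.\]
Thus $\varepsilon_\tau=-1$ forces $\langle v_H,v_K\rangle_\pi=0$.
\end{theorem}

For cuspidal $\tau$, the original proof normalizes a Shintani operator with the help of the Whittaker model, the Bessel function and Gauss sums. In Section \ref{bc} one change of variable handles every $\tau$.

Several ingredients are taken from \cite{aj22}, and are proved again here. They are the expression of $c(\pi;H,K)$ as a trace, the use of an involution for Part (1), the fixed vectors $(xy)^n$ and $(\alpha x^2-y^2)^n$, and the character sum with which Section \ref{bc} begins. We claim no novelty for Lemma \ref{lemma-trace} on its own. For $q=p$ it reflects the classical description of the reduction of $\pi$, and for the relation between such reductions and symmetric powers for general $q$ see Reduzzi \cite{red10}, who builds on ideas of Serre.

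\section{Elementary lemmas}\label{elementary}

Let $\pi$ be a unitary representation of a finite group, with character $\Theta_\pi$, such that $\dim\pi^H=\dim\pi^K=1$. We use the group ring elements
\[X=\frac1{|H|}\sum_{h\in H}h,\qquad Y=\frac1{|K|}\sum_{k\in K}k,\]
and the spherical function $\phi(g)=\langle\pi(g)v_H,v_H\rangle_\pi$.

\begin{lemma}\label{lemma-spherical}
We have
\[\phi(g)=\frac1{|H|}\sum_{h\in H}\Theta_\pi(hg),\qquad c(\pi;H,K)=\frac1{|K|}\sum_{k\in K}\phi(k).\]
\end{lemma}

\begin{proof}
The elements $X$ and $Y$ act as the orthogonal projections onto $\mathbb Cv_H$ and $\mathbb Cv_K$. Hence the trace of $Xg$ is $\phi(g)$, and $\langle Yv_H,v_H\rangle_\pi=\langle v_H,v_K\rangle_\pi\langle v_K,v_H\rangle_\pi$.
\end{proof}

The next lemma is standard. It serves only to put the answer in the form stated in Theorem \ref{thm1}.

\begin{lemma}\label{lemma-binomial}
Let $0\le m\le d$. Then $\binom{2m}{m}\equiv(-4)^m\binom dm \pmod p$, and this residue is non-zero if and only if all the digits of $2m$ in base $p$ are even.
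\end{lemma}

\begin{proof}
Let $B(z)=\sum_j\binom{2j}{j}z^j=(1-4z)^{-1/2}$. In $\mathbb F_p[[z]]$ we have $(1-4z)^d=B(z)^{1-q}=B(z)/B(z^q)$, which agrees with $B(z)$ in degrees less than $q$. This gives the congruence. All $f$ digits of $d$ equal $(p-1)/2$. By Lucas's congruence, $p\nmid\binom dm$ if and only if no digit of $m$ exceeds $(p-1)/2$, that is, if and only if the digits of $2m$ are all even.
\end{proof}

\section{The characters of ${\rm PGL}_2(\mathbb F_q)$}\label{pgl2}

We have ${\rm Ps}(\chi^d,\chi^{-d})=({\rm St}\otimes\eta)\oplus\eta$, and $\eta$ is non-trivial on both $H$ and $K$. Adding $\eta$ therefore changes neither $v_H$ nor $v_K$. From now on we replace ${\rm St}\otimes\eta$ by this sum, and regard it as the principal series with $r=d$.

Let $g\in G$ be represented by a matrix with eigenvalues $a,b\in\mathbb F_{q^2}^\times$. Put $\lambda=a/b$ and $\theta=\psi(\lambda)^r+\psi(\lambda)^{-r}$. The values of $\Theta_\pi(g)$ are as follows \cite[\S5.2]{fh91}.
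\[
\begin{array}{l|c|c|c|c}
 & g=1 & g\ne1,\ a=b & a\neq b,\ (a^q,b^q)=(a,b) & a\ne b,\ (a^q,b^q)=(b,a)\\ \hline
{\rm Ps}(\chi^r,\chi^{-r}) & q+1 & 1 & \theta & 0\\
\pi(\psi^{(q-1)r}) & q-1 & -1 & 0 & -\theta
\end{array}
\]
The ratio $\lambda$ identifies $H$ and $K$ with the groups of $(q-1)$-th and $(q+1)$-th roots of unity in $\overline{\mathbb F}_p$, and $\psi^r$ is non-trivial on both. Averaging the table over $H$ and over $K$ thus gives $\dim\pi^H=\dim\pi^K=1$.

\section{Reduction mod $p$}\label{reduction}

Let $\mathcal P_j$ be the space of homogeneous polynomials of degree $j$ in $\overline{\mathbb F}_p[x,y]$, on which a matrix $g$ acts by $P(x,y)\mapsto P((x,y)g)$. Put
\[V=\mathcal P_{2n}\otimes{\det}^{-n},\qquad V'=\mathcal P_{q-1-2r}\otimes{\det}^{r}.\]
Scalar matrices act trivially, so these are representations of $G$. The orders of $H$ and $K$ are prime to $p$, so $X$ and $Y$ act on them. We write $z\equiv z'$ when a $\mathfrak p$-integral number $z$ reduces to $z'\in\overline{\mathbb F}_p$.

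\begin{lemma}\label{lemma-trace}
For every $g\in G$, we have $\Theta_\pi(g)\equiv{\rm Trace}(g\mid V\oplus V')$.
\end{lemma}

\begin{proof}
Call the right hand side $T$. If $a=b$, then $g$ acts unipotently, so $T=(2n+1)+(q-2r)$. This is $1$ in $\overline{\mathbb F}_p$ for $n=r$ and $-1$ for $n=r-1$, as in the table.

If $a\neq b$, the trace on $\mathcal P_j$ is $(a^{j+1}-b^{j+1})/(a-b)$, and therefore
\begin{align*}
(a-b)T&=a\lambda^n-b\lambda^{-n}+a^q\lambda^{-r}-b^q\lambda^r\\
&=\begin{cases}
(a-b^q)\lambda^r+(a^q-b)\lambda^{-r}&\text{if $n=r$,}\\
(b-b^q)\lambda^r+(a^q-a)\lambda^{-r}&\text{if $n=r-1$.}
\end{cases}
\end{align*}
Substituting $(a^q,b^q)=(a,b)$ and $(a^q,b^q)=(b,a)$ gives the last two columns of the table, since $\theta\equiv\lambda^r+\lambda^{-r}$.
\end{proof}

For $P\in V$, let $[P]$ denote the coefficient of $x^ny^n$ in $P$.

\begin{proposition}\label{prop-key}
For every $g\in G$, we have $\phi(g)\equiv[\,g\cdot(xy)^n\,]$.
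\end{proposition}

\begin{proof}
By Lemmas \ref{lemma-spherical} and \ref{lemma-trace}, $\phi(g)\equiv{\rm Trace}(Xg\mid V\oplus V')$. The element ${\rm diag}(a,1)$ multiplies the monomials of $V'$ by $a^j$ with $r\le j\le q-1-r$. None of these exponents is divisible by $q-1$, so $X$ is zero on $V'$. The same element multiplies $x^{n+j}y^{n-j}\in V$ by $a^j$, where $|j|\le n<q-1$. So $XP=[P]\,(xy)^n$ for $P\in V$, and the trace of $Xg$ on $V$ is $[\,g\cdot(xy)^n\,]$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{section-proof}

\subsection{The sign}
The involution $k_0=\left(\begin{smallmatrix}0&\alpha\\1&0\end{smallmatrix}\right)\in K$ normalizes $H$. Hence $\pi(k_0)v_H=\phi(k_0)v_H$ with $\phi(k_0)=\pm1$. In $V$ we have $k_0\cdot(xy)^n=(-1)^n(xy)^n$. As $p$ is odd, Proposition \ref{prop-key} gives $\phi(k_0)=\varepsilon_\pi$. Therefore
\[\langle v_H,v_K\rangle_\pi=\langle\pi(k_0)v_H,\pi(k_0)v_K\rangle_\pi=\varepsilon_\pi\langle v_H,v_K\rangle_\pi,\]
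which proves Part (1).

\subsection{The congruence}\label{congruence}
By Lemma \ref{lemma-spherical} and Proposition \ref{prop-key},
\[c(\pi;H,K)\equiv[\,Y\cdot(xy)^n\,].\]
To compute this we diagonalize $K$. The linear forms
\[u=\sqrt\alpha\,x+y,\qquad w=\sqrt\alpha\,x-y\]
are eigenvectors of $\left(\begin{smallmatrix}s&\alpha t\\t&s\end{smallmatrix}\right)$, with eigenvalues $s\pm t\sqrt\alpha$. This element thus multiplies $u^{n+j}w^{n-j}\in V$ by $\lambda^j$, where $\lambda$ is the ratio of the eigenvalues. Since $|j|\le n<q+1$, the operator $Y$ fixes $(uw)^n$ and kills the other monomials in $u,w$. Consequently
\begin{equation}\label{eqn-product}
c(\pi;H,K)\equiv\big(\text{coefficient of $(uw)^n$ in $(xy)^n$}\big)\cdot\big(\text{coefficient of $(xy)^n$ in $(uw)^n$}\big).
\end{equation}
Now $xy=(u^2-w^2)/(4\sqrt\alpha)$ and $uw=\alpha x^2-y^2$. For odd $n$, both coefficients vanish. For $n=2m$, they are $(-16\alpha)^{-m}\binom{2m}m$ and $(-\alpha)^m\binom{2m}m$, and Lemma \ref{lemma-binomial} gives
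\[c(\pi;H,K)\equiv16^{-m}\binom{2m}m^2\equiv\binom dm^2.\]
By the same lemma, this is non-zero exactly when every $n_i$ is even. Applying the lemma to $m$ and $d-m$, and using $4^d\equiv1$, we also get
\[(-1)^d\binom{2m}{m}\binom{2d-2m}{d-m}\equiv4^d\binom dm\binom d{d-m}\equiv\binom dm^2.\]
This is the formula of Part (2), modulo $\mathfrak p$.

\subsection{From $\mathfrak p$ to $p$}
It remains to show that $c(\pi;H,K)\in\mathbb Z_p$. Let $\zeta$ be a primitive $(q^2-1)$-th root of unity. By Lemma \ref{lemma-spherical} and the table,
\[c(\pi;H,K)=\frac1{q^2-1}\sum_{h\in H}\sum_{k\in K}\Theta_\pi(hk)\in\mathbb Z_p[\zeta].\]
The Galois group of $\mathbb Q_p(\zeta)/\mathbb Q_p$ is generated by $\zeta\mapsto\zeta^p$. The table shows that this automorphism has the same effect on $\Theta_\pi(g)$ as raising the entries of $g$ to the $p$-th power. It therefore sends $c(\pi;H,K_\alpha)$ to $c(\pi;H,K_{\alpha^p})$. These two numbers are equal, because $K_{\alpha^p}$ is the conjugate of $K_\alpha$ by ${\rm diag}(\alpha^{(p-1)/2},1)\in H$. The proof of Theorem \ref{thm1} is complete. \qed

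\begin{remark}
The argument for (\ref{eqn-product}) applies to any non-split torus, with $u=Ax+By$ and $w=Cx+Dy$ its eigenforms. Put $\Delta=AD-BC$ and $z=(AD+BC)/\Delta$, and let $P_n$ be the Legendre polynomial. Then
\[[(uw)^n]=\sum_j\binom nj^2(AD)^j(BC)^{n-j}=\Delta^nP_n(z).\]
The inverse substitution has determinant $\Delta^{-1}$ and the same $z$, so the correlation constant is congruent to $P_n(z)^2$ modulo $\mathfrak p$. For the conjugate of $K_\alpha$ by $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ one finds $z=t/\sqrt\alpha$. This recovers the congruence of \cite[Theorem 1.1]{ana25}.
\end{remark}

\section{Shintani base change}\label{bc}

In this section $\alpha$ is a non-square in $\mathbb E$, and $\pi={\rm Ps}(\xi,\xi^{-1})$ for a character $\xi$ of $\mathbb E^\times$ with $\xi^2\neq1$. Let $\omega$ be the quadratic character of $\mathbb E^\times$, put $\xi(0)=\omega(0)=0$, and let $\beta=4\alpha$.

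\begin{lemma}\label{lemma-sum}
The inner product $\langle v_K,v_H\rangle_\pi$ is a non-zero constant times
\[S=\sum_{z\in\mathbb E^\times}\xi(z)\,\omega(z^2+\beta).\]
\end{lemma}

\begin{proof}
Realize $\pi$ on the functions $F$ on $\mathbb E^2\smallsetminus\{0\}$ satisfying $F(tx,ty)=\xi(t)^2F(x,y)$, with the action $(\pi(g)F)(x,y)=\xi(\det g)^{-1}F((x,y)g)$ and the usual Hermitian product. The functions $\xi(\alpha x^2-y^2)$ and $\xi(xy)$ are non-zero, and are fixed by $K$ and $H$ respectively. With $t=y/x$, their inner product is
\[|\mathbb E^\times|\sum_{t\in\mathbb E^\times}\xi(\alpha t^{-1}-t).\]
For given $z$, the equation $\alpha t^{-1}-t=z$ is equivalent to $t^2+zt-\alpha=0$, and so has $1+\omega(z^2+\beta)$ solutions. Since $\sum_z\xi(z)=0$, the sum over $t$ equals $S$.
\end{proof}

All we need about base change is its effect on parameters \cite{shi76} (see also \cite[\S8]{aj22}). If the irreducible principal series $\pi$ is the base change of $\tau$, then, after replacing $\xi$ by $\xi^{-1}$ if necessary, one of the following holds:
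\begin{enumerate}
\item[(i)] $\tau={\rm Ps}(\chi^r,\chi^{-r})$ and $\xi=\chi^r\circ{\rm Nm}_{\mathbb E/\mathbb F_q}$;
\item[(ii)] $\tau=\pi(\psi^{(q-1)r})$, $\mathbb E\supseteq\mathbb F_{q^2}$, and $\xi=\psi^{(q-1)r}\circ{\rm Nm}_{\mathbb E/\mathbb F_{q^2}}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $e=1$ in case (i) and $e=-1$ in case (ii). Then $\xi^{eq}=\xi$ and $\varepsilon_\tau=e(-1)^r$. Consider the permutation
\[z\longmapsto z'=\beta^{(1-eq)/2}z^{eq}\]
of $\mathbb E^\times$. Let $\gamma$ be the norm of $\beta$ to $\mathbb F_q$ in case (i), and to $\mathbb F_{q^2}$ in case (ii). It is a non-square in that field, because $\beta$ is a non-square in $\mathbb E$. Thus $\xi(\beta^{(1-eq)/2})$ is $\chi(\gamma^{(1-q)/2})^r$ in case (i) and $\psi(\gamma^{(q^2-1)/2})^r$ in case (ii), and both equal $(-1)^r$. Hence $\xi(z')=(-1)^r\xi(z)$. Moreover,
\[z'^2+\beta=\begin{cases}
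\beta^{1-q}\,(z^2+\beta)^q&\text{if $e=1$,}\\
\beta z^{-2q}\,(z^2+\beta)^q&\text{if $e=-1$,}
\end{cases}\]
so $\omega(z'^2+\beta)=e\,\omega(z^2+\beta)$. Replacing $z$ by $z'$ in $S$ therefore gives $S=\varepsilon_\tau S$, and the theorem follows from Lemma \ref{lemma-sum}.
\end{proof}

\end{document}
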